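\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}
\DeclareMathOperator{\diag}{diag}

\title{Nonexistence of Bounded and Quasi-Periodic Solutions to Lossless First-Order Hyperbolic Systems in a Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study one-dimensional hyperbolic systems whose boundary conditions conserve the energy flux and split waves, as an interface between two media or a junction in a network does. The data are smooth and quasi-periodic in time, with at least two frequencies. We show that the conclusions of KAM theory are false for such problems. For every Diophantine frequency vector, almost every perturbation of the speeds and almost every force, all solutions of the linear problem grow exponentially. For almost every frequency vector, the weakly forced quasilinear problem has no small quasi-periodic solution. The mechanism also works for autonomous Hamiltonian systems, including the Euler equations with one contact discontinuity: for certain arbitrarily small smooth forces, the frequencies admitting a small quasi-periodic solution form a set of arbitrarily small measure.
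\end{abstract}

\section{Introduction}\label{s1}

\subsection{Problem setting and main results}

This paper deals with first-order hyperbolic systems
\begin{equation}\label{sys}
J\p_xu+\p_t\bigl(H(x,\om t)u\bigr)+Q(x,t,u,\p_xu,\p_tu)=\eps f(x,\om t)
\end{equation}
in the strip $\Pi=(0,1)\times\R$, under the reflection boundary conditions
\begin{equation}\label{bc}
u^\inn(t)=Pu^\out(t).
\end{equation}
Here $u$ takes values in $\R^n$, $J=\diag(I_m,-I_{n-m})$, and $P=(p_{ij})$ is a constant real matrix. The vector
$$
u^\inn(t)=\bigl(u_1(0,t),\dots,u_m(0,t),u_{m+1}(1,t),\dots,u_n(1,t)\bigr)
$$
lists the incoming traces, and $u^\out$ lists the traces on the opposite sides. The functions $H$ and $f$ are smooth on $[0,1]\times\T^\nu$, where $\T=\R/\Z$, and $\om\in\R^\nu$. Throughout, $\nu\ge2$. The nonlinearity is arbitrary, subject to $|Q(x,t,v)|\le C_Q|v|^2$ for $|v|\le1$. We write $Lu=J\p_xu+\p_t(Hu)$.

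Kmit, Recke and Tkachenko \cite{KRT} constructed small bounded and almost periodic solutions when the boundary conditions are smoothing and the linearization has an exponential dichotomy. They point to small divisors as the usual obstacle for other boundary conditions. For a Hamiltonian problem one expects to overcome small divisors by discarding a small set of frequencies. Our aim is to prove that this is impossible as soon as $P$ splits waves.

The indices $1,\dots,n$ are grouped into \emph{channels} $\al$. A channel is either a single index or a pair $\{j,j^*\}$ with $J_{jj}=-J_{j^*j^*}$, such as the two sound waves in a pipe. The matrix $H$ is block diagonal with respect to the channels. Its blocks are
$$
H_\al\bigl(x,\theta,\eta_\al(x,\theta)\bigr),
$$
where the scalar functions $\eta_\al$ describe a perturbation of the medium. We impose the following conditions.

\medskip
{\bf(H1)} The blocks $H_\al(x,\theta,\eta)$ are smooth on $[0,1]\times\T^\nu\times[-1,1]$, symmetric and positive definite. They are diagonal for $x\in\{0,1\}$, $\eta=0$. If $J_{jj}\lambda_j$, with $\lambda_j>0$ and $j\in\al$, are the eigenvalues of $J_\al H_\al$, then $\p_\eta\lambda_j\ne0$ everywhere.

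\medskip
{\bf(H2)} The matrix $P$ is orthogonal and irreducible, and it is not a signed permutation matrix.

\medskip
For example, (H1) holds for $H_\al=e^{\delta\eta}H^0_\al(x,\theta)$, where $H^0_\al$ is any positive block that is diagonal at $x=0,1$, and $\delta>0$ is as small as we please.

Fix $0\le\chi\in C_0^\infty(-1,1)$ with $\sum_{k\in\Z}\chi(\cdot-k)=1$. The \emph{bumps of level} $q\ge1$ are the functions
$$
\chi_{q,a}(x,\theta)=\chi(2^qx-a_0)\prod_{i=1}^\nu\chi(2^q\theta_i-a_i),\qquad 0<a_0<2^q,\quad a_i\in\Z/2^q\Z,
$$
on $[0,1]\times\T^\nu$. They vanish at $x=0,1$, and their sum is $1$ for $2^{-q}\le x\le1-2^{-q}$.

\begin{defn}\label{random}
A \emph{random field} is a series $\sum_{q\ge1}2^{-q^2}\sum_a\xi_{q,a}\chi_{q,a}$, where the $\xi_{q,a}$ are independent and have a common $C^\infty$ density supported in $[-1,1]$. The phrase \emph{almost every} $(\eta,f)$ means that the $\eta_\al$ and the components of $f-f^0$ are independent random fields. Here $f^0$ is any fixed smooth function.
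\end{defn}

Random fields are bounded in every $C^k$, and their law does not depend on $\om$. Since $H^0$ and $f^0$ are arbitrary, this is a notion of prevalence in the spirit of \cite{HSY}. We call $\om$ \emph{Diophantine} if $|\om\cdot l|\ge c|l|^{-1/c}$ for some $c>0$ and all $l\in\Z^\nu\setminus\{0\}$. A \emph{classical solution} is a solution in $C^1(\overline\Pi;\R^n)$.

\begin{thm}\label{T1}
Assume {\rm(H1)} and {\rm(H2)}, and let $\om$ be Diophantine. For almost every $(\eta,f)$ the following statements hold.

$(\iota)$ There is $\gamma>0$ such that every classical solution to $Lu=f(x,\om t)$, \eqref{bc} satisfies
$$
\|u\|_{L^2((0,1)\times(-T,T))}\ge e^{\gamma T}\quad\text{for all large }T.
$$
In particular, there is no bounded classical solution.

$(\iota\iota)$ For every $\kappa>1/2$ there is $\eps_0>0$ such that, for $0<\eps<\eps_0$, the problem \eqref{sys}, \eqref{bc} has no classical solution with $\|u\|_{BC^1(\Pi)}\le\eps^\kappa$.
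\end{thm}

Among quasi-periodic solutions we can exclude a whole ball that does not shrink with $\eps$. For this we remove the zero mode, which would give a trivial obstruction.

\medskip
{\bf(H3)} $\det(I-P)\ne0$.

\medskip
Put $k_0=20\nu$. A \emph{$\delta$-small quasi-periodic solution} is a solution of the form $U(x,\om t)$ with $\|U\|_{C^{k_0}([0,1]\times\T^\nu)}\le\delta$.

\begin{thm}\label{T2}
Assume {\rm(H1)--(H3)}. For almost every $(\eta,f)$ and Lebesgue almost every $\om\in\R^\nu$ there are $\delta,\eps_0>0$ such that, for $0<\eps<\eps_0$, the problem \eqref{sys}, \eqref{bc} has no $\delta$-small quasi-periodic solution.
\end{thm}

In a quasilinear system the solution itself modulates the speeds. So the same failure occurs for autonomous systems
\begin{equation}\label{aut}
J\p_xu+\p_th(x,u)=F_0(x,\om t)+\sum_{i=1}^\nu\om_iF_i(x,\om t).
\end{equation}
We assume that they are Hamiltonian and genuinely nonlinear in the following sense.

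\medskip
{\bf(H4)} $h=\nabla_u\sum_\al E_\al(x,u_\al)$ with smooth $E_\al$, and $h(x,0)=0$. The matrix $\p_uh(x,0)$ is positive definite, and it is diagonal for $x=0,1$. For each channel there is a vector $v_\al$ such that, at $u=0$ and for all $x$, the eigenvalues of $J_\al\p_{u_\al}h_\al$ have nonzero derivatives in the direction $v_\al$.

\begin{thm}\label{T3}
Assume {\rm(H2)--(H4)}. For every $\mu>0$ there is $\delta>0$ with the following property. Every neighborhood of zero in $C^\infty([0,1]\times\T^\nu;\R^n)$ contains functions $F_0,\dots,F_\nu$ such that the set of $\om\in[1,2]^\nu$ for which \eqref{aut}, \eqref{bc} has a $\delta$-small quasi-periodic solution has measure at most $\mu$.
\end{thm}

A KAM theorem would say that this set has almost full measure for all sufficiently small forces.

Section \ref{s2} contains comments, earlier work and an application to gas dynamics. In Section \ref{s3} we prove that broken characteristics contract on average. In Section \ref{s4} we construct solutions to the adjoint problem that obstruct solvability. The three theorems are proved in Section \ref{s5}.

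\section{Motivation and comments}\label{s2}

\subsection{Our setting}

The systems $\p_tu+A(x,t,u)\p_xu+B(x,t,u)u=f$ of \cite{KRT} take the form \eqref{sys} after multiplication by $H$, provided that $A(x,t,0)=H^{-1}J$ and $B(x,t,0)=H^{-1}\p_tH$. The boundary conditions \eqref{bc} have the same form as those in \cite{KRT}.

Orthogonality of $P$ says that the boundary conserves the energy flux. If $P$ is a signed permutation, then every arriving wave produces exactly one departing wave. Thus (H2) says that the system is lossless and connected, and that some wave is split.

\subsection{Dissipation and small divisors}

With dissipation, small periodic and almost periodic solutions exist under various sufficient conditions \cite{KRT,KRT2,KT,Qu}. Without dissipation, KAM and Nash--Moser methods have been successful for quasilinear problems in one space dimension, see e.g. \cite{BBM}.

For hyperbolic equations on the circle, reducibility under small quasi-periodic perturbations of the principal part is known for most frequencies. We refer to \cite{FGMP} for transport equations and to \cite{BFPT,CS} for Klein--Gordon equations, and to \cite{KG} for a recent nonlinear result. In these problems waves do not split, and each family of characteristics can be straightened. Theorem \ref{T1}$(\iota)$ rules out such a result under (H2). Indeed, reducibility to a unitary evolution would allow only linear growth of the energy norm of forced solutions.

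Exponential growth is known in resonant situations, such as a string with a resonantly moving end \cite{Coo} and generic perturbations of periodic transport flows \cite{RR}. Energy growth is also known under random forcing in time \cite{EKS}. In Theorem \ref{T1} the coefficients are quasi-periodic, and the Diophantine frequency is prescribed.

\subsection{Our approach}

The maps that send entry times to exit times along different broken characteristics do not commute. As a consequence, a random composition of them contracts, and a typical ray is shifted to higher and higher frequencies. This is an instance of a principle for random diffeomorphisms \cite{Bax,Cr}, see also \cite{Mal}. We give a direct proof in our setting and pass to a uniform estimate as in \cite{FK}.

The main difficulty is that waves interfere and rays do not. A wave of frequency $N$ must be followed for a time much longer than $\log N$, and by then it has split into far more than $N$ overlapping pieces. However, a bump of size $\sigma$ in the speed, with $\sigma N\gg1$, changes the phase of the wave by a large amount. Since $\nu\ge2$, the wave meets each bump only once during this time. Averaging over the bump that was met last therefore removes the interference terms. Small random perturbations are used to a similar end in semiclassical analysis \cite{IV}.

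A small part of the wave drifts to low frequencies, where we have no information about it. We cancel this part by counting dimensions. The outcome is a solution to the adjoint system that satisfies the boundary conditions up to an exponentially small error.

\subsection{A gas with two layers}

\begin{ex}\label{gas}
Consider two layers $\al=1,2$ of a polytropic gas with different constant entropies. In Lagrangian coordinates the unforced equations are
$$
\p_xv-\p_tV_\al(p)=0,\qquad \p_xp+\p_tv=0,\qquad V_\al(p)=c_\al p^{-1/\gamma_0},\quad\gamma_0>1 .
$$
Let $v=0$ at the left end and $p=1$ at the right end, and let $p,v$ be continuous at the contact. Put
$$
Z_\al=|V_\al'(1)|^{-1/2},\qquad u_{\al\pm}=\bigl(Z_\al^{-1/2}(p-1)\pm Z_\al^{1/2}v\bigr)/\sqrt2 .
$$
After each layer is rescaled to $[0,1]$, the system has the form \eqref{aut}, with $E_\al$ a positive multiple of $v^2/2-\int_1^p(V_\al(s)-V_\al(1))\,ds$. The quadratic part of $E_\al$ is a multiple of $u_{\al+}^2+u_{\al-}^2$. Since $V_\al''\ne0$, condition (H4) holds with $v_\al$ the direction of $p$.

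The reflection coefficients at the two ends are $1$ and $-1$. At the contact,
$$
\binom{u_{1-}}{u_{2+}}=\frac1{Z_1+Z_2}\begin{pmatrix}Z_2-Z_1&2\sqrt{Z_1Z_2}\\2\sqrt{Z_1Z_2}&Z_1-Z_2\end{pmatrix}\binom{u_{1+}}{u_{2-}} .
$$
Hence (H2) holds whenever $Z_1\ne Z_2$. The only constant solution is $p=1$, $v=0$, which gives (H3). So Theorem \ref{T3} applies to every such pair of layers.
\end{ex}

\subsection{What is not proved here}

The case $\nu=1$ remains open, because a wave then meets the same bump in every period. In particular, our results do not concern the time-periodic sound waves of \cite{TY}. The force in Theorem \ref{T3} depends affinely on $\om$ and acts in all equations. The perturbations are smooth but not analytic. Finally, we do not prove that shocks form.

\section{Contraction along broken characteristics}\label{s3}

\subsection{Auxiliary statements}

In Sections \ref{s3} and \ref{s4} we assume (H1) and (H2) and fix a Diophantine $\om$. The variables $\xi$ that define the fields $\eta_\al$ range over a countable product $\Xi$ of intervals $[-1,1]$. This space is compact, and the map $\xi\mapsto H\in C^\infty$ is continuous. Constants $c,C>0$ are independent of $\xi$ and of the level $q$.

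For large $q$, a bump of level $q$ is met only once in a long time interval:
\begin{equation}\label{once}
|t-t'|\le4q^{10},\quad\chi_{q,a}(x,\om t)\,\chi_{q,a}(x',\om t')\ne0\quad\Longrightarrow\quad|t-t'|\le C2^{-q}.
\end{equation}
Indeed, $\om(t-t')=l+O(2^{-q})$ for some $l\in\Z^\nu$ with $|l|\le Cq^{10}$. Then $|\om_1l_2-\om_2l_1|\le C2^{-q}$, and the Diophantine condition forces $l_1=l_2=0$.

Given $\theta\in\T^\nu$, consider the coefficient $H(x,\theta+\om t)$. The $j$-th characteristics solve $dt/dx=J_{jj}\lambda_j$. Let $\psi_j(t)$ be the exit time of the one that enters the strip at time $t$, and let $\phi_j=\psi_j^{-1}$. Then $\psi_j(t)-t$ is a smooth function of $\theta+\om t$, and
$$
t_*\le\psi_j(t)-t\le C,\qquad c\le\psi_j'\le C
$$
for some $t_*>0$. Suppose that $j\in\al$ and that $\xi_*$ is the variable multiplying $\chi_{q,a}$ in $\eta_\al$. The variational equation gives
\begin{equation}\label{var}
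\frac{\p\psi_j}{\p\xi_*}=2^{-q^2}\int_0^1\varrho\,\p_\eta\lambda_j\,\chi_{q,a}\,dx,\qquad c\le\varrho\le C,
\end{equation}
where the integral is taken along the characteristic.

Write $j\to i$ if $p_{ij}\ne0$. By (H2) there are an index $j_0$ and two closed paths from $j_0$ to $j_0$ whose first steps differ. Let $G_1$ and $G_2$ be the compositions of the maps $\psi_j$ along these paths, and put
$$
\Delta=G_1\circ G_2-G_2\circ G_1 .
$$
We call $\xi$ \emph{nondegenerate} if for every $\theta$ there is $k\ge0$ with $\Delta(G_1^k(0))\ne0$. By compactness of $\T^\nu$, there are then $k_1$ and $c_1>0$ such that
\begin{equation}\label{nd}
\sum_{k=0}^{k_1}|\Delta(G_1^k(t))|\ge c_1\quad\text{for all }\theta\text{ and }t.
\end{equation}

\begin{lemma}\label{Lnd}
Almost every $\xi$ is nondegenerate.
\end{lemma}

\begin{proof}
Choose $R$ so that $G_1^R>\max(G_1\circ G_2,G_2\circ G_1)$ for all $\theta$ and $\xi$. Put $t_i=G_1^{iR}(0)$ and $D_i(\theta,\xi)=\Delta(t_i)$. It suffices to show that, almost surely, $D_0,\dots,D_\nu$ have no common zero $\theta$.

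Fix a point of $\T^\nu\times\Xi$. The number $D_i$ is the difference of the end times of two broken characteristics that start at time $t_i$. Their first segments coincide, and their second segments belong to different families. Entry times increase strictly along a broken characteristic. Hence the second segment of the first path differs from all other segments of both paths, and from all segments in $t\le t_i$.

Different segments in one channel have at most one common point. So this segment has an interior point that lies on none of the other segments of its channel. The curve $t\mapsto\om t$ in $\T^\nu$ is injective. We can therefore find a bump that is positive at this point and that, for $0\le t\le t_{\nu+1}$, is supported in an arbitrarily small neighborhood of it. Let $\xi_i$ be the variable of this bump in the given channel. By \eqref{var},
$$
\p D_i/\p\xi_i\ne0,\qquad \p D_{i'}/\p\xi_i=0\quad\text{for }i'<i .
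$$

Thus the Jacobian of $(D_0,\dots,D_\nu)$ with respect to $(\xi_0,\dots,\xi_\nu)$ is invertible near the chosen point. Fix all the other variables. In this neighborhood the common zeros $(\theta,\xi_0,\dots,\xi_\nu)$ lie in a $C^1$ manifold of dimension $\nu$, whose projection to $\R^{\nu+1}$ is a null set. Fubini's theorem and a finite covering of $\T^\nu\times\Xi$ complete the proof.
\end{proof}

\subsection{A Lyapunov function}

\begin{lemma}\label{Llyap}
Every nondegenerate point of $\Xi$ has a neighborhood $\mathcal O$ for which there are $s\in(0,1/2)$, $\gamma>0$, $\rho<1$ and positive $M_1,\dots,M_n\in C^\infty(\T^\nu)$ such that
\begin{equation}\label{lyap}
e^{2\gamma(\psi_j(t)-t)}\,\psi_j'(t)^{1-2s}\sum_ip_{ij}^2M_i(\om\psi_j(t))\le\rho M_j(\om t)
\end{equation}
for $\theta=0$, all $j$, all $t$ and all $\xi\in\mathcal O$.
\end{lemma}

\begin{proof}
We work at the given point of $\Xi$. The matrix $(p_{ij}^2)$ is doubly stochastic. Let $j=j_1,j_2,\dots$ be the Markov chain in which $j\to i$ has probability $p_{ij}^2$. Denote its expectation by $\mathbf E_j$, and put $\Psi_k=\psi_{j_k}\circ\dots\circ\psi_{j_1}$.

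\smallskip
{\it Step 1. For each $\theta$, the operator
$$
(\mathcal Tg)_j=(\psi_j')^{1/2}\sum_ip_{ij}^2\,g_i\circ\psi_j
$$
on $L^2(\R;\mathbb C^n)$ has spectral radius less than $1$.}
By Jensen's inequality, $\|\mathcal T\|\le1$. If the claim fails, there are a number $\varsigma$ with $|\varsigma|=1$ and a sequence of unit vectors $g$ with $\mathcal Tg-\varsigma g\to0$. Along this sequence,
$$
\sum_{i,j}p_{ij}^2\bigl\|(\psi_j')^{1/2}g_i\circ\psi_j-\varsigma g_j\bigr\|^2=2-2\,{\rm Re}\langle\mathcal Tg,\varsigma g\rangle\to0 .
$$
By irreducibility, the mass of the measure $\pi=|g_{j_0}|^2dt$ tends to $1/n$. Moreover, $\pi$ is invariant under $G_1$ and $G_2$ up to errors that tend to zero in total variation.

Let $F$ be the distribution function of $\pi$, and put $\Gamma_i=F\circ G_i-F$. The total variation of $\Gamma_i$ tends to zero. The functions $G_i(t)-t$ are bounded, so
$$
F\circ G_1\circ G_2-F\circ G_2\circ G_1=(\Gamma_1\circ G_2-\Gamma_1)-(\Gamma_2\circ G_1-\Gamma_2)\to0\quad\text{in }L^1(\R).
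$$
By Fubini's theorem, the $L^1$ norm of the left-hand side equals
$$
\int\bigl|(G_1\circ G_2)^{-1}-(G_2\circ G_1)^{-1}\bigr|\,d\pi\ge c\int|\Delta|\circ(G_1\circ G_2)^{-1}\,d\pi .
$$
Almost invariance now gives $\int|\Delta|\circ G_1^k\,d\pi\to0$ for every $k$. This contradicts \eqref{nd}.

\smallskip
{\it Step 2. There is $k$ with $\max_{\theta,j}\mathbf E_j\log\Psi_k'(0)<0$.}
The pairs $(\theta+\om\Psi_k(0),j_{k+1})$ form a Feller chain on $\T^\nu\times\{1,\dots,n\}$, and $\log\Psi_k'(0)$ is a Birkhoff sum of a continuous function. If the claim fails, Krylov--Bogolyubov averaging gives a stationary measure for which this function has a nonnegative mean. Hence there is an ergodic one, with mean $\Lambda\ge0$. For some $(\theta,j)$ we then have $k^{-1}\log\Psi_k'(0)\to\Lambda$ almost surely.

Fix $\delta>0$. For a suitable $C_\delta$, with probability at least $1/2$,
$$
|\log\Psi_i'(0)-i\Lambda|\le\delta i+C_\delta\quad\text{for all }i.
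$$
Let $I=[0,e^{-(\Lambda+2\delta)k}]$ with $k$ large. The functions $\log\psi_j'$ are Lipschitz. On the above event, induction on $i\le k$ gives
$$
|\Psi_i(I)|\le2e^{C_\delta-\delta k},\qquad \tfrac12\le\Psi_i'(t)/\Psi_i'(0)\le2\quad(t\in I),
$$
because the sum of the preceding lengths is $O(ke^{-\delta k})$. Let all components of $g$ equal the indicator function of $[0,Ck]$, with $C$ large. Then
$$
\int_I(\mathcal T^kg)_j\,dt=\mathbf E_j\int_I(\Psi_k')^{1/2}dt\ge c_\delta|I|\,e^{(\Lambda-\delta)k/2}=c_\delta|I|^{1/2}e^{-3\delta k/2}.
$$
The left-hand side is at most $C|I|^{1/2}k^{1/2}\|\mathcal T^k\|$. For small $\delta$ this contradicts Step 1.

\smallskip
{\it Step 3. Construction of $M$.}
For $M\in C^\infty(\T^\nu;\R^n)$ put
$$
(\mathcal T_\beta M)_j(\theta)=\psi_j'(0)^\beta\sum_ip_{ij}^2M_i(\theta+\om\psi_j(0)).
$$
By Step 2 there are a small $\beta>0$ and $\rho_0<1$ with $(\mathcal T_\beta^k1)_j=\mathbf E_j\Psi_k'(0)^\beta\le\rho_0^k$. Then $M=\sum_{i<k}\rho_0^{-i}\mathcal T_\beta^i1$ satisfies $\mathcal T_\beta M\le\rho_0M$. Take $s=(1-\beta)/2$ and $\rho\in(\rho_0,1)$. By continuity, \eqref{lyap} holds if $\gamma$ and $\mathcal O$ are small enough.
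\end{proof}

\section{The adjoint problem}\label{s4}

From now on $\theta=0$. For a level $q$ we write
$$
\ell=2^{-q},\qquad\sigma=2^{-q^2},\qquad N=2^{q^3},\qquad T=q^{10}.
$$
The symbol $\|\cdot\|$ denotes the norm of $L^2(\R)$. The adjoint system is
\begin{equation}\label{adj}
J\p_xw+H\p_tw=0 .
\end{equation}
If $w$ is a smooth solution with compact support in $\overline\Pi$ and $u\in C^1(\overline\Pi)$, then
\begin{equation}\label{green}
\iint_\Pi w\cdot Lu\,dx\,dt=\int_\R\bigl(w^\out\cdot u^\out-w^\inn\cdot u^\inn\bigr)dt .
\end{equation}
If $u$ satisfies \eqref{bc}, the right-hand side equals $-\int(w^\inn-Pw^\out)\cdot u^\inn\,dt$. This section is devoted to the following statement.

\begin{prop}\label{P}
For almost every $\eta$ there is $\gamma_1>0$ such that, for all large $q$, the system \eqref{adj} has a smooth solution $w$ supported in $|t|\le2T$ with
\begin{equation}\label{P1}
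\|w\|_{L^2(\Pi)}\le N^6,\qquad\|w^\inn-Pw^\out\|\le e^{-\gamma_1T},
\end{equation}
and such that, for some component $i$ and some bump of level $q^4$,
\begin{equation}\label{P2}
\Bigl|\iint_\Pi w_i(x,t)\,\chi_{q^4,a}(x,\om t)\,dx\,dt\Bigr|\ge2^{-(\nu+2)q^4}.
\end{equation}
\end{prop}

\subsection{Reduction to the boundary}

In a channel $\{j,j^*\}$ substitute $w_\al=Sr$, where
$$
S=\begin{pmatrix}\cosh\vartheta&\sinh\vartheta\\\sinh\vartheta&\cosh\vartheta\end{pmatrix},\qquad\tanh2\vartheta=-\frac{2H_{jj^*}}{H_{jj}+H_{j^*j^*}} .
$$
Then $S^\top J_\al S=J_\al$ and $S^\top H_\al S=\diag(\lambda_j,\lambda_{j^*})$. By (H1), $S=I$ for $x=0,1$, so the traces are unchanged. The matrices $S^{-1}\p_xS$ and $S^{-1}\p_tS$ have zero diagonal. Hence \eqref{adj} becomes
$$
(J_{jj}\p_x+\lambda_j\p_t)r_j=b_jr_{j^*},\qquad j\in\al,
$$
with smooth bounded $b_j$. In a channel with one index, $w_j$ is constant along characteristics.

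Put $(\Phi z)_j=z_j\circ\phi_j$. The traces $z=w^\inn$ and $y=w^\out$ of any smooth solution satisfy
\begin{equation}\label{trace}
y=\Phi z+\RR(y,z).
\end{equation}
Here $\RR_j=0$ in a channel with one index, and otherwise
$$
\RR_j(y,z)(t)=\int_{\phi_{j^*}(\phi_j(t))}^t\bigl(k_j(t,t')y_j(t')+\tilde k_j(t,t')z_{j^*}(t')\bigr)dt' .
$$
This follows from Riemann's method \cite[Chapter V]{CH}. The difference $y_j(t)-z_j(\phi_j(t))$ is an integral of $b_jr_{j^*}$ along the $j$-th characteristic. Consider the triangle bounded by this characteristic, the $j^*$-th characteristic that ends at its entry point, and the side of $\Pi$ on which it exits. Solve the transposed system in the triangle, with Goursat data that reproduce the integral on the first side and vanish on the second. Green's formula then turns the integral into one over the third side.

The kernels $k_j,\tilde k_j$ are smooth, with uniformly bounded derivatives. They depend only on the coefficients in the triangle, and so only on times up to $t$. In particular, $\RR$ is a Volterra operator with bounded memory, and it maps $L^2(\R)$ into $H^1(\R)$.

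\subsection{An estimate in the mean}

Fix $\mathcal O$, $s$, $\gamma$, $\rho$ and $M$ as in Lemma \ref{Llyap}. We may assume that $\mathcal O$ restricts only finitely many variables. For large $q$, freeze all variables whose level is not $q$ at values allowed by $\mathcal O$, and let $\E$ be the mean over the variables of level $q$. We use the seminorm
$$
[g]^2=\iint\frac{|g(t)-g(t')|^2}{|t-t'|^{1+2s}}\,dt\,dt'=c_s\int|\Omega|^{2s}|\hat g(\Omega)|^2d\Omega .
$$

Choose $0\le\varkappa\in C_0^\infty(0,1)$ of Gevrey class $2$ with $\int\varkappa=1$, so that $|\hat\varkappa(\Omega)|\le Ce^{-c|\Omega|^{1/2}}$. Let $K_1$ be convolution with $N\varkappa(N\,\cdot)$, and let $K_2=K_1^*K_1$. The operator $K_1$ is causal, and $K_2$ looks ahead by at most $1/N$. By Plancherel's theorem,
\begin{equation}\label{K}
[(I-K_2)g]\le[g],\qquad[(I-K_1)g]\le2[g],\qquad\|(I-K_i)g\|\le CN^{-s}[g].
\end{equation}

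Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Put $W(t)=e^{\gamma t}\diag\bigl(M_j(\om t)^{1/2}\bigr)$. Let $z_0$ be a smooth source supported in $I_0=[-t_0,t_0]$, where $t_0<t_*/4$ is fixed below.

We want to solve \eqref{trace} together with $z=Py+z_0$. Instead, we solve a version from which late times and low frequencies are removed:
\begin{equation}\label{Y}
Y=Wz_0+(I-K_2)VY+(I-K_1)Z,
\end{equation}
where
$$
z=W^{-1}Y,\qquad y=P^\top(z-z_0),\qquad VY=\zeta WP\Phi z,\qquad Z=\zeta WP\RR(y,z).
$$
The second term in \eqref{Y} has a delay of at least $t_*/2$, and the third is of Volterra type. Hence there is a unique solution that vanishes for $t<-t_0$. It is smooth, linear in $z_0$, and supported in $[-t_0,T+2]$. Its values up to time $t$ depend only on the coefficients at times in $[-C,t+1/N]$.

\begin{lemma}\label{Lmean}
For all large $q$ we have $\E\|Y\|^2\le C\|z_0\|_{H^1}^2$.
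\end{lemma}

\begin{proof}
Write $VY=\sum_jg_j$, where $g_j=m_j\,Y_j\circ\phi_j$ and $m_j(t)\in\R^n$ has the components
$$
\zeta(t)\,p_{ij}\,e^{\gamma(t-\phi_j(t))}M_i(\om t)^{1/2}M_j(\om\phi_j(t))^{-1/2},\qquad i=1,\dots,n.
$$
Let $B$ be the bilinear form associated with $[\cdot]^2$. Then $[VY]^2=\sum_j[g_j]^2+\sum_{j\ne k}B(g_j,g_k)$.

\smallskip
{\it Step 1. The diagonal terms.}
Fix a small $\delta>0$. The region $|t-t'|>\delta$ contributes at most $C_\delta\|Y_j\|^2$ to $[g_j]^2$. In the remaining region we use
$$
|g_j(t)-g_j(t')|^2\le(1+\delta)|m_j(t)|^2\,|Y_j(\phi_j(t))-Y_j(\phi_j(t'))|^2+C_\delta|t-t'|^2|Y_j(\phi_j(t'))|^2
$$
and substitute $t=\psi_j(\tau)$, $t'=\psi_j(\tau')$. This multiplies the kernel by $\psi_j'(\tau)^{1-2s}(1+O(\delta))$. By \eqref{lyap}, $|m_j(\psi_j(\tau))|^2\psi_j'(\tau)^{1-2s}\le\rho$. So there is $\rho_1<1$ with
\begin{equation}\label{diag}
\sum_j[g_j]^2\le\rho_1[Y]^2+C\|Y\|^2 .
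\end{equation}

\smallskip
{\it Step 2. The interference terms.}
We claim that
\begin{equation}\label{cross}
|\E\,B(g_j,g_k)|\le\sigma^{-3}\,\E\|Y\|^2\qquad(j\ne k).
\end{equation}
The region $|t-t'|>\ell$ contributes at most $C\ell^{-2s}\|Y\|^2$. The rest of $B(g_j,g_k)$ equals $\langle\mathcal Ag_j,g_k\rangle$, where
$$
\mathcal Ag(t)=2\int_{|t-t'|\le\ell}\frac{g(t)-g(t')}{|t-t'|^{1+2s}}\,dt' .
$$
The operator $\mathcal A$ enlarges supports by at most $\ell$. Since $s<1/2$, it satisfies $\|\mathcal Ag\|\le C\|\p_tg\|$.

Take a smooth partition of unity $\zeta_I$ on $[-t_0,T+1]$, with $|\zeta_I'|\le C/\ell$, subordinate to $O(T/\ell)$ intervals $I$ of length $c_2\ell$. Let $t_I$ be the midpoint of $I$. Consider the $j$-th characteristic that exits at time $t_I$, computed with all variables of level $q$ set to zero. At its point at distance $2\ell$ from the exit side, some bump of level $q$ is at least $2^{-\nu-1}$. Let $\xi_I$ be the variable of this bump in the channel of $j$, and let $\E_I$ be the mean over $\xi_I$ alone.

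The variables of level $q$ move characteristics by $O(\sigma)$. Therefore, if $c_2$ is small, \eqref{var} gives
\begin{equation}\label{shift}
|\p\phi_j/\p\xi_I|\ge c\sigma\ell\quad\text{on }I,
\end{equation}
for all values of these variables. By \eqref{once}, the only times $|t|\le2T$ at which the bump is present are $t=t_I+O(\ell)$. This has two consequences.

(a) The restriction of $Y$ to $t\le t_I-t_*/2$ does not depend on $\xi_I$. On the $\ell$-neighborhood of $I$, the functions $g_j$ and $g_k$ involve only this restriction.

(b) On the $\ell$-neighborhood of $I$, the map $\phi_k$ does not depend on $\xi_I$. This is clear if $k$ lies in another channel. If $k=j^*$, the relevant characteristics pass the exit side of $j$ when they enter the strip, which happens before the bump appears.

So $g_k$ is independent of $\xi_I$ on the $\ell$-neighborhood of $I$, and
$$
\E\langle\mathcal A(\zeta_Ig_j),g_k\rangle=\E\langle\mathcal A\,\E_I(\zeta_Ig_j),g_k\rangle .
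$$
By (a), on $I$ we have
$$
\p_t(Y_j\circ\phi_j)=\frac{\phi_j'}{\p\phi_j/\p\xi_I}\;\frac{\p}{\p\xi_I}(Y_j\circ\phi_j).
$$
We integrate by parts in $\xi_I$. There are no boundary terms, because the density is smooth and compactly supported. The derivatives of $\phi_j$ and $m_j$ in $(t,\xi_I)$ that occur are uniformly bounded. Hence \eqref{shift} yields
$$
\|\p_t\E_I(\zeta_Ig_j)\|\le C(\sigma\ell)^{-2}\|Y\|_{L^2(-\infty,\,t_I-t_*/2)} .
$$
Summing over $I$, we obtain $|\E\,B(g_j,g_k)|\le CT\ell^{-3}\sigma^{-2}\E\|Y\|^2$. This implies \eqref{cross} for large $q$.

\smallskip
{\it Step 3. Absorption.}
Since $\RR$ has bounded memory, $\|Z\|_{H^1}\le C(\|Y\|+\|z_0\|)$. By \eqref{diag}, $[VY]\le C([Y]+\|Y\|)$. So \eqref{K} and \eqref{Y} give, for large $q$,
$$
\|Y\|\le C\|z_0\|+CN^{-s}[Y],\qquad[Y]\le[VY]+C\|Y\|+C\|z_0\|_{H^1}.
$$
For fixed $q$, the mean $\E[Y]^2$ is finite by continuity. The second inequality, together with \eqref{diag} and \eqref{cross}, therefore implies
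$$
\E[Y]^2\le C\sigma^{-3}\E\|Y\|^2+C\|z_0\|^2_{H^1}.
$$
Insert this into the first inequality. Since $N^{-2s}\sigma^{-3}\to0$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

The substitution $t\to-t$ replaces $(J,\om,P)$ by $(-J,-\om,P^\top)$ and exchanges incoming and outgoing traces. Up to the order of the components it preserves (H1) and (H2). So everything above applies to this \emph{backward problem} as well. We give it the source $-P^\top z_0(-t)$.

By Lemmas \ref{Lnd} and \ref{Llyap}, almost all of $\Xi$ is covered by countably many neighborhoods $\mathcal O$ on which \eqref{lyap} is available for both problems, with a common $\gamma$. It is enough to work in one of them.

\smallskip
{\it Step 1. Choice of the source.}
Let $\mathcal S$ be the span of $N^3$ orthonormal functions with disjoint supports in $I_0$, all of them translates of one rescaled test function. Then $\|z_0\|_{H^1}\le CN^3\|z_0\|$ and $\|z_0\|_{C^2}\le CN^8\|z_0\|$ on $\mathcal S$.

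By Lemma \ref{Lmean}, the squared Hilbert--Schmidt norm of the map $\mathcal S\ni z_0\mapsto Y$ has mean at most $CN^9$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\xi\in\mathcal O$ and all large $q$,
\begin{equation}\label{op}
\|Y\|\le N^5\|z_0\|\quad\text{for all }z_0\in\mathcal S,
\end{equation}
in both problems. Fix such $\xi$ and $q$.

Regard $VY$ and $Z$ as functions on $\R/4T\Z$. We require that their Fourier coefficients with frequencies $|\Omega|\le N^2$ vanish, in both problems. These are at most $CTN^2<N^3$ linear conditions on $z_0$. Choose $z_0\in\mathcal S$ with $\|z_0\|=1$ that satisfies them. Then
\begin{equation}\label{low}
\|K_2VY\|+\|K_1Z\|\le CN^5e^{-cN^{1/2}} .
\end{equation}

\smallskip
{\it Step 2. A solution in the strip.}
By \eqref{Y},
$$
z=Py+z_0,\qquad y=\Phi z+\RR(y,z)+e,\qquad e=e'+e'',
$$
where
$$
e'=-P^\top W^{-1}(K_2VY+K_1Z),\qquad e''=-(1-\zeta)\bigl(\Phi z+\RR(y,z)\bigr).
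$$
The norm of $e'$ obeys the bound \eqref{low}. The term $e''$ is supported in $[T,T+C]$, and $\|e''\|\le CN^5e^{-\gamma T}$ by \eqref{op}.

We now define an exact solution $w_+$ of \eqref{adj}. In a channel with one index, we prescribe the incoming trace $z_j$. The outgoing trace is then $y_j-e_j$. In a channel $\{j,j^*\}$ with $j\le m$, we solve \eqref{adj} as an evolution equation in $x$, with the data $(z_j,y_{j^*})$ at $x=0$. Denote its traces at $x=1$ by $(y_j+d_j,\,z_{j^*}+d_{j^*})$. Comparison with \eqref{trace} gives
$$
d_{j^*}\circ\phi_{j^*}=e_{j^*},\qquad d_j=\RR_j(d_j,d_{j^*})-e_j .
$$
By finite speed of propagation, $w_+$ is supported in $[-C,T+C]$. Gronwall's inequality on this interval yields
$$
\|d\|\le Ce^{CT}\|e'\|+C\|e''\|\le CN^5e^{-\gamma T}.
$$
Thus the traces of $w_+$ differ from $(z,y)$ by $O(N^5e^{-\gamma T})$ in $L^2$, and $\|w_+\|_{L^2(\Pi)}\le CN^5$.

The backward problem gives in the same way a solution $w_-$ supported in $[-T-C,C]$. By the choice of its source,
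$$
w_\pm^\inn-Pw_\pm^\out=z_0+O(N^5e^{-\gamma T})
$$
for both signs. Hence $w=w_+-w_-$ satisfies \eqref{P1} with $\gamma_1=\gamma/2$.

\smallskip
{\it Step 3. A lower bound for the trace.}
On $I_0$ the delayed term in \eqref{Y} vanishes. Since $\RR$ has a bounded kernel,
$$
\|y\|_{L^2(I_0)}=\|z-z_0\|_{L^2(I_0)}\le Ct_0\bigl(\|y\|_{L^2(I_0)}+1\bigr).
$$
We fix $t_0$, depending only on $\mathcal O$, so small that this gives $\|y\|_{L^2(I_0)}\le1/8$ in both problems. Then $w_+^\inn-z_0$ and $w_-^\inn$ have norms at most $1/8+o(1)$ in $L^2(I_0)$. Hence $\langle w^\inn,z_0\rangle\ge1/2$.

\smallskip
{\it Step 4. Pairing with a bump.}
Let $\varphi$ be affine in $x$, with $\varphi^\inn=-z_0$ and $\varphi^\out=0$, and put $g=L\varphi$. Then $\|g\|_{C^1}\le CN^8$, and \eqref{green} gives $\iint w\cdot g\ge1/2$.

By \eqref{once}, for $|t|\le2T$ each function $\chi_{q^4,a}(x,\om t)$ is supported in a set of diameter $O(2^{-q^4})$. Let $g_a$ be a value of $g$ on this set, or $0$ if the set is empty. These functions form a partition of unity outside a boundary layer of width $2^{-q^4}$. Therefore, on $|t|\le2T$,
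$$
\Bigl\|g-\sum_ag_a\,\chi_{q^4,a}(x,\om t)\Bigr\|_{L^2}\le CN^82^{-q^4/2}=o(N^{-6}).
$$
So the pairing of $w$ with the sum is at least $1/4$. The sum has at most $2^{(\nu+1)q^4}$ terms, and $|g_a|\le CN^8$. This proves \eqref{P2}. \qed

\section{Proofs of the main theorems}\label{s5}

\subsection{Bounded solutions: proof of Theorem \ref{T1}}

Fix $\eta$ as in Proposition \ref{P}, and let $w_q$ be the solutions given there. The number $\iint w_q\cdot f(x,\om t)$ is an affine function of one of the independent variables that define $f$. By \eqref{P2}, its slope has modulus at least $2^{-q^8-(\nu+2)q^4}$. This variable has a bounded density. By the Borel--Cantelli lemma, for almost every $f$,
\begin{equation}\label{pair}
\Bigl|\iint_\Pi w_q\cdot f(x,\om t)\,dx\,dt\Bigr|\ge2^{-2q^8}\quad\text{for all large }q.
\end{equation}
The set of triples $(\om,\eta,f)$ for which there are $\gamma_1$ and $w_q$ satisfying \eqref{P1} and \eqref{pair} is a projection of a Borel set. It is therefore measurable, and Fubini's theorem applies to it.

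$(\iota)$ If $Lu=f$ and \eqref{bc} holds, then \eqref{green}, \eqref{P1} and \eqref{pair} give
$$
\|u^\inn\|_{L^2(-2T,2T)}\ge2^{-2q^8}e^{\gamma_1T},\qquad T=q^{10}.
$$
Multiplied by $HJ$, the system is symmetric hyperbolic with $x$ as the evolution variable. The energy estimate in $x$ bounds the left-hand side by $C\|u\|_{L^2((0,1)\times(-3T,3T))}+CT^{1/2}$. Since $q^8=o(T)$ and $(q+1)^{10}/q^{10}\to1$, the assertion follows with $\gamma=\gamma_1/4$.

$(\iota\iota)$ Let $u$ solve \eqref{sys}, \eqref{bc}, and suppose that $X=\|u\|_{BC^1}$ is small. The same three relations give
$$
\eps\,2^{-2q^8}\le CT^{1/2}\bigl(N^6X^2+e^{-\gamma_1T}\bigr).
$$
Take the smallest $q$ with $e^{-\gamma_1q^{10}}\le\eps^2$. Then $2^{q^8}$, $N$ and $T$ are all of the form $\eps^{-o(1)}$ as $\eps\to0$. Hence $X^2\ge\eps^{1+o(1)}$, which excludes $X\le\eps^\kappa$ for $\kappa>1/2$. \qed

\subsection{Quasi-periodic solutions: proof of Theorem \ref{T2}}

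On $[0,1]\times\T^\nu$ put $L_\om U=J\p_xU+\om\cdot\p_\theta(HU)$. Although this operator is not surjective, it is injective in a quantitative sense for most $\om$. The proof uses the variation of eigenvalues along a ray of frequencies, as in \cite{BB}.

\begin{lemma}\label{Linj}
Let $P$ be orthogonal and satisfy {\rm(H3)}, let $H$ be symmetric and positive definite, and let $R,\mu>0$. For all $\om$ with $|\om|\le R$, outside a set of measure at most $\mu$, the inequality
\begin{equation}\label{inj}
\|U\|_{C^1}\le C\|L_\om U\|_{C^0}^{3/4}\,\|U\|_{C^{k_0}}^{1/4}
\end{equation}
holds for all $U\in C^{k_0}$ that satisfy \eqref{bc}. The constant depends only on $\nu$, $P$, $R$, $\mu$ and bounds for $\|H\|_{C^1}$ and $\|H^{-1}\|_{C^0}$.
\end{lemma}

\begin{proof}
Write $\om=\kappa\bar\om$ with $|\bar\om|=1$. After removing a set of directions of small measure, we have $|\bar\om\cdot l|\ge c|l|^{-\nu}$ for $l\ne0$. Fix such a direction and put $D=\bar\om\cdot\p_\theta$. For $K=1,2,4,\dots$, let $\mathcal P_K$ be the projection onto the Fourier modes $0<|l|\le K$ in $\theta$. On the range of $\mathcal P_K$ in $L^2$, consider
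$$
\mathcal A_K=D^{-1}J\p_x\ \text{ with the conditions \eqref{bc}},\qquad\mathcal H_K=\mathcal P_KH\mathcal P_K .
$$

The operator $J\p_x$ is skew-adjoint. Its eigenvalues $i\Omega$ are determined by $e^{-i\Omega}\in{\rm spec}\,P$, so they form $n$ arithmetic progressions and are nonzero. Hence $\mathcal A_K$ is self-adjoint with a compact inverse, and it has $O(K^{\nu+1})$ eigenvalues in any fixed bounded interval. Since $c\le\mathcal H_K\le C$, comparison of the singular values of the inverses shows that the same is true for $\mathcal H_K^{-1/2}\mathcal A_K\mathcal H_K^{-1/2}$.

Exclude those $\kappa\in[0,R]$ for which $-\kappa$ lies within $c'K^{-\nu-2}$ of one of these eigenvalues, for some $K$. The excluded set has measure $O(c')$, which is as small as we wish. For all other $\kappa$ and all $K$,
$$
\|(\mathcal A_K+\kappa\mathcal H_K)^{-1}\|\le CK^{\nu+2}.
$$

Let $g=L_\om U$. The mean $\bar U$ over $\theta$ satisfies $J\p_x\bar U=\bar g$. By (H3), $\|\bar U\|_{L^2}\le C\|g\|_{C^0}$. Moreover,
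$$
(\mathcal A_K+\kappa\mathcal H_K)\mathcal P_KU=D^{-1}\mathcal P_Kg-\kappa\mathcal P_KH(U-\mathcal P_KU).
$$
With $a=2\nu+2$ we obtain
$$
\|U\|_{L^2}\le CK^a\|g\|_{C^0}+CK^{a-k_0}\|U\|_{C^{k_0}} .
$$
Since $\|g\|_{C^0}\le C\|U\|_{C^{k_0}}$, we may optimize in $K$. This gives $\|U\|_{L^2}\le C\|g\|_{C^0}^{1-a/k_0}\|U\|_{C^{k_0}}^{a/k_0}$. By the Gagliardo--Nirenberg inequality,
$$
\|U\|_{C^1}\le C\|U\|_{L^2}^{1-b}\|U\|_{C^{k_0}}^b,\qquad b=\frac{\nu+3}{2k_0+\nu+1}.
$$
For $k_0=20\nu$ and $\nu\ge2$ we have $a/k_0+b<1/4$, and \eqref{inj} follows.
\end{proof}

Almost every $\om$ is Diophantine. So for almost every $(\eta,f)$ and almost every $\om$, both Theorem \ref{T1}$(\iota\iota)$ and \eqref{inj} are available. Let $U(x,\om t)$ be a $\delta$-small quasi-periodic solution, and put $X=\|U\|_{C^1}\le\delta$. The line $\om t$ is dense in $\T^\nu$, so \eqref{sys} gives $\|L_\om U\|_{C^0}\le C(\eps+X^2)$. By \eqref{inj},
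$$
X\le C\delta^{1/4}\bigl(\eps^{3/4}+X^{3/2}\bigr).
$$
If $\delta$ is small, the last term is absorbed, and
\begin{equation}\label{small}
X\le C\eps^{3/4}.
\end{equation}
For small $\eps$ this contradicts Theorem \ref{T1}$(\iota\iota)$ with $\kappa=2/3$. \qed

\subsection{Autonomous systems: proof of Theorem \ref{T3}}

For small $\delta_1>0$, the blocks $H_\al(x,\eta)=\p_{u_\al}h_\al(x,\delta_1\eta v_\al)$ satisfy (H1), by (H4). Define
$$
U^0_\al=\delta_1\eta_\al v_\al,\qquad F_0=J\p_xU^0+\eps f,\qquad F_i=\p_{\theta_i}\bigl(h(x,U^0)\bigr),\quad1\le i\le\nu .
$$
The function $U^0$ vanishes at $x=0,1$. Hence $U^0+\tilde U$ solves \eqref{aut}, \eqref{bc} if and only if $\tilde U$ solves \eqref{sys}, \eqref{bc} with
$$
Q=\p_t\bigl(h(x,U^0+\tilde U)-h(x,U^0)-H\tilde U\bigr).
$$
The constant $C_Q$ and the bounds on $H$ required in Lemma \ref{Linj} are uniform in $\eta$, in small $\delta_1$ and in $\om\in[1,2]^\nu$.

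Apply Lemma \ref{Linj} with $\mu/2$ in place of $\mu$. We get $\delta>0$, independent of $\delta_1$ and $\eta$, such that \eqref{small} holds for every $2\delta$-small solution $\tilde U$, as long as $\om$ avoids a set $\mathcal N$ of measure at most $\mu/2$.

Now take $\delta_1$ so small that $\|U^0\|_{C^{k_0}}\le\delta$ and that $F_0,\dots,F_\nu$ lie in the prescribed neighborhood of zero for all small $\eps$. Fix $(\eta,f)$ such that Theorem \ref{T1}$(\iota\iota)$ holds for almost every $\om$.

Let $\mathcal E_\eps$ be the set of $\om\in[1,2]^\nu\setminus\mathcal N$ for which a $2\delta$-small solution $\tilde U$ exists. It is measurable, since the existence condition is a projection of a closed set. By \eqref{small} and Theorem \ref{T1}$(\iota\iota)$, almost every $\om$ lies outside $\mathcal E_\eps$ for all small $\eps$. By dominated convergence, $|\mathcal E_\eps|\le\mu/2$ for small $\eps$. If \eqref{aut}, \eqref{bc} has a $\delta$-small quasi-periodic solution $U$, then $\tilde U=U-U^0$ is $2\delta$-small, and so $\om\in\mathcal N\cup\mathcal E_\eps$. This set has measure at most $\mu$. \qed

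\end{document}
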